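\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{ddd}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\proof}{\noindent{\it Proof.}\quad}
\newcommand{\hB}{\hspace*{\fill}$\Box$\par\bigskip}

\title{The $f$-invariant and the circle transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every prime $p\ge 5$ we show that the circle transfer and the bistable
$J$-homomorphism have infinite $p$-primary cokernel. The reason is a vanishing
theorem for the $f$-invariant of circle bundles in an explicit infinite set of
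dimensions. In these dimensions the $f$-invariant is a non-trivial invariant of
stably parallelizable manifolds which does not depend on the framing.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

The Kahn--Priddy theorem \cite{KP} says that the transfer
\begin{equation}\label{kp}
\pi_n^s(B\Z/p)\to \pi_n^s
\end{equation}
maps onto the $p$-primary part of the stable stem for all $n>0$. In other words,
every $p$-primary framed bordism class contains a cyclic covering. Replacing
coverings by circle bundles gives the circle transfer
\begin{equation}\label{tau}
\tau:\pi^s_{n-1}(\C P^\infty_+)\to \pi_n^s\ .
\end{equation}
Its image consists of the total spaces of principal circle bundles over framed
manifolds. Closely related is the bistable $J$-homomorphism
$$J':\pi_n^s(SO)\to \pi_n^s\ ,$$
which records how a bordism class changes when the framing is changed.

G.~W.~Whitehead \cite{Whi} conjectured that $J'$ is onto for $n>0$. At the
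prime $2$ this follows from the Kahn--Priddy theorem. At odd primes the image of
$J'$ lies in that of $\tau$ by work of Becker and Schultz \cite{BS}. Knapp
\cite{Kna} disproved the conjecture by showing that for $p\ge5$ the element
$\beta_{p+1}$ is not in the image of $\tau$.

This raises the problem of the size of the cokernel. At a fixed prime, are the
exceptions confined to low dimensions, so that Whitehead's conjecture and a
Kahn--Priddy theorem for the circle hold for all large $n$? To our knowledge only
finitely many exceptions were known at any given prime.\footnote{We have not been
able to consult Knapp's unpublished Habilitationsschrift (Bonn, 1979), which also
treats the transfer.} We show that the answer is no for every $p\ge 5$.

We fix such a prime and localize all groups and spectra at $p$. For even $n>0$
every element of $\pi^s_n$ has Adams--Novikov filtration at least two, and no
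differential hits the $2$-line. We therefore have a homomorphism
$$f:\pi_n^s\to \Ext^{2,n+2}_{BP_*BP}(BP_*,BP_*)\ .$$
It is the universal $p$-local form of the $f$-invariant of Laures \cite{Lau}.
For $s\ge1$ put
$$n_s:=2s(p^2-1)-2p\ .$$
Smith \cite{Smi} constructed elements $\beta_s\in\pi^s_{n_s}$ of order $p$, and
$f(\beta_s)\neq0$ by \cite{MRW}.

\begin{ddd}\label{adm}
We call $s$ \emph{special} if the digits of its expansion
$s=\sum_i s_ip^i$ in base $p$ satisfy
$$p-2\ \ge\ s_0=s_1\ \ge\ s_2\ \ge\ s_3\ \ge\ \dots\ ,\qquad s_0\neq0\ .$$
\end{ddd}

\begin{theorem}\label{main}
If $s$ is special, then $f\circ\tau=0$ in dimension $n_s$. In particular,
$\beta_s$ is not in the image of the circle transfer.
\end{theorem}

The numbers $1+p+\dots+p^k$ with $k\ge1$ are special, and the first of them gives
Knapp's example. For $k\ge2$ there are $\binom{k+p-3}{p-2}-1$ special numbers
below $p^k$. So the number of dimensions $n\le N$ in which $\tau$ is not onto
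grows at least like a positive multiple of $(\log N)^{p-2}$.

The theorem concerns the whole $2$-line in dimension $n_s$. This has the
following geometric consequences.

\begin{kor}\label{geo}
Let $s$ be special.
\begin{enumerate}
\item We have $f\circ J'=0$ in dimension $n_s$. Hence Whitehead's conjecture
fails at $p$ in infinitely many dimensions.
\item The $f$-invariant of a closed framed $n_s$-manifold depends only on the
underlying oriented smooth manifold. No representative of $\beta_s$ bounds a
parallelizable manifold.
\item There is an exotic $n_s$-sphere $\Sigma$ of order $p$ such that, for every
closed connected oriented stably parallelizable $n_s$-manifold $M$, there is no
orientation preserving diffeomorphism $M\#\Sigma\cong M$.
\end{enumerate}
\end{kor}

Here is the idea of the proof. The $e$-invariant of a class in
$\pi^s_{n-1}(\C P^\infty_+)$ is the principal part of a Laurent series on the
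universal formal group. It has coefficients in $BP_*\otimes\Q/\Z$ and is
invariant under changes of coordinate. After inverting $v_1$ one can add a
constant term and keep the invariance. The $f$-invariant of the circle bundle is
the pole of this constant term along $v_1=0$. Thus we must show that if the
principal part has no pole in $v_1$, then neither has the constant term. This
reduction is made in Section \ref{laurent}.

In Section \ref{heightone} we show that, up to a summand without poles, an
invariant series is a function of the $p$-series. In Section \ref{weights} we
deduce that its leading term for the Novikov filtration is governed by a single
power of the $p$-series. The poles of such a power are located by binomial
coefficients, which are studied in Section \ref{digits}. For special $s$, every
power which could give a pole in the constant term already has one in the
principal part.

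The description of the transfer by power series goes back to Miller \cite{Mil}.
Its study through $K$-theory and the chromatic resolution is due to Knapp
\cite{Kna} and, for the double transfer, to \cite{BCG} and \cite{Ima}. The
filtration is that of the algebraic Novikov spectral sequence \cite{Nov}.

We do not determine the image of $\tau$ completely, and we prove nothing at the
prime $3$. Kuhn, Quigley and Wang \cite{KQW} use the surjectivity of (\ref{kp})
to construct actions of $\Z/p$ on exotic spheres. Theorem \ref{main} shows that
the corresponding input for the circle fails in infinitely many dimensions. It
does not decide whether every exotic sphere has a circle action.

\section{The transfer and Laurent series}\label{laurent}

In this Section we fix notation and reduce Theorem \ref{main} to an algebraic
statement, Proposition \ref{key}.

We write $r:=p-1$ and let $\nu$ denote the $p$-adic valuation. Let
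$$B:=BP_*=\Z_{(p)}[v_1,v_2,\dots]\ ,\qquad A:=v_1^{-1}B\ ,$$
where the $v_i$ are the Araki generators and $v_0:=p$. For a $BP_*BP$-comodule
$C$ we put $H^k(C):=\Ext^k_{BP_*BP}(B,C)$ and $C/p^\infty:=C\otimes\Q/\Z_{(p)}$.
The elements of $H^0(C)$ are called primitive. We use the following known facts.

\begin{enumerate}
\item[(F1)] $H^1(C\otimes\Q)=0$ for every $C$, see \cite[Ch.~5]{Rav}.
\item[(F2)] In degree $2rd$ with $d\ne0$, the group $H^0(A/p^\infty)$ is generated
by $v_1^d/p^{1+\nu(d)}$. In degree zero it is $\Q/\Z_{(p)}$. The group
$H^1(A/p^\infty)$ vanishes in non-zero degrees \cite[Thm.~4.2]{MRW}.
\item[(F3)] Let $K$ be $p$-adic complex $K$-theory. If $C$ is a $p$-power torsion
comodule on which $v_1$ acts bijectively, then base change gives an isomorphism
$H^0(C)\cong(K_*\otimes_BC)^{\Z_p^\times}$, where $\Z_p^\times$ acts by Adams
operations. This is the change of rings theorem at height one
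\cite{MR}, \cite{Mor}.
\item[(F4)] If a cofibre sequence is short exact in $BP$-homology, then its
boundary map raises the Adams--Novikov filtration by at least one. On
representatives it is given by the connecting homomorphism of $\Ext$-groups
\cite[Thm.~2.3.4]{Rav}.
\end{enumerate}

Let $y$ be the coordinate of the universal $p$-typical formal group law. It has
degree $-2$. Let $z=y+\dots\in(B\otimes\Q)[[y]]$ be the logarithm. We consider
$$L:=B((y))/yB[[y]]\ ,\qquad \bar L:=B((y))/B[[y]]\ .$$
These are comodules, with coaction given by the right unit $\eta_R$ on
coefficients and by the universal strict isomorphism on $y$. The logarithm is
invariant, and there is an exact sequence
\begin{equation}\label{ses}
0\to B\to L\to\bar L\to0\ .
\end{equation}

Let $\C P_{-1}^\infty$ be the Thom spectrum of the negative of the tautological
line bundle. Up to sign, the transfer is the last map in the cofibre sequence
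\begin{equation}\label{cof}
S^0\to\Sigma^2\C P^\infty_{-1}\to\Sigma^2\C P^\infty_+\to S^1\ ,
\end{equation}
see \cite{Kna}, \cite{Mil}. We have $BP^*(\C P^\infty_{-1})=y^{-1}B[[y]]$.
The differential $dz$ is integral and invariant, so the residue pairing
$(H,g)\mapsto\Res\,Hg\,dz$ is invariant. It identifies the $BP$-homology of
(\ref{cof}) with (\ref{ses}).

\begin{ddd}
An element of $A/p^\infty$ is \emph{regular} if it belongs to $B/p^\infty$, that
is, if it involves no negative power of $v_1$.
\end{ddd}

From now on $s$ is special, and
\begin{equation}\label{w}
w:=r\,\big(s(p+1)-1\big)\ ,\qquad\mbox{so that}\quad n_s=2w-2\ .
\end{equation}

\begin{prop}\label{key}
Let $H=\sum_{a\le0}H_ay^a\in v_1^{-1}L/p^\infty$ be primitive of degree $2w$.
If $H_a$ is regular for all $a<0$, then $H_0$ is regular.
\end{prop}

This will be proved in Section \ref{weights}.

\bigskip
\proof (of Theorem \ref{main}, assuming Proposition \ref{key})
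A class in $\pi^s_{2w-1}(\Sigma^2\C P^\infty_+)$ has odd degree and hence positive
filtration. It is therefore represented by some $e\in H^1(\bar L)$ of internal
degree $2w$, which may be zero. By (F4) it suffices to show that $e$ lifts to
$H^1(L)$.

By (F1), $e$ is the Bockstein of a primitive $h\in\bar L/p^\infty$. Since
$w\neq0$, it follows from (F2) and (\ref{ses}) that the image of $h$ in
$v_1^{-1}\bar L/p^\infty$ lifts to a primitive $H\in v_1^{-1}L/p^\infty$.
By Proposition \ref{key} we have $H\in L/p^\infty$. The Bockstein of $H$ is the
required lift. \hB

\section{Primitives at height one}\label{heightone}

In this Section we use $K$-theory to describe the primitives of
$v_1^{-1}L/p^\infty$ in terms of the $p$-series.

Modulo $p$ we have $[p](y)=v_1y^p+\dots$, so $[p](y)$ is a unit of
$(A/p^c)((y))$ for all $c$. The substitution $y\mapsto[p](y)$ therefore defines
$A$-linear endomorphisms $\varphi$ of $v_1^{-1}L/p^\infty$ and of
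$v_1^{-1}\bar L/p^\infty$. They are maps of comodules, because isomorphisms of
formal group laws commute with the $p$-series.

\begin{lem}\label{dec}
Every primitive $H\in v_1^{-1}L/p^\infty$ of degree $2w$ has the form
$$H=\kappa z^{-w}+\varphi(G)\ ,$$
where $\kappa\in\Q$ and $G\in v_1^{-1}L/p^\infty$ is primitive of degree $2w$.
\end{lem}

\proof
We first prove the statement with $\bar L$ in place of $L$. By (F3) we may work
over $K_*=\Z_p[b^{\pm1}]$. There we use the coordinate $x$ of degree zero on the
multiplicative group, and we put $X:=1+x$. Then $z=b^{-1}\log X$, and $\varphi$ is
the substitution $X\mapsto X^p$. A unit $\gamma\in\Z_p^\times$ acts by
$b\mapsto\gamma b$ and $X\mapsto X^\gamma$.

An element of degree $2w$ has the form $b^wh$ with
$h\in(\Z_p((x))/\Z_p[[x]])\otimes\Q_p/\Z_p$. We define
$$\hat h(N):=\Res\ h\,X^N\,\frac{dX}{X}\ ,\qquad N\in\Z_p\ .$$
This transform sends $x^{-i-1}$ to $\binom{N-1}{i}$. By Mahler's theorem it is an
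isomorphism onto the continuous functions $\Z_p\to\Q_p/\Z_p$. It has three
further properties.
\begin{enumerate}
\item The element $b^wh$ is invariant if and only if
$\hat h(\gamma N)=\gamma^{w-1}\hat h(N)$ for all $\gamma\in\Z_p^\times$.
\item The transform of $(\log X)^{-w}$ is $N^{w-1}/(w-1)!$.
\item The transform of $\varphi(h)$ vanishes on $\Z_p^\times$ and has the value
$\hat h(N)$ at $pN$.
\end{enumerate}
The first two follow by a change of variable in the residue. For the third, note
that $X-1$ and $X^p-1$ are monic polynomials in $x$ which are congruent to powers
of $x$ modulo $p$. Their inverses in $(\Z/p^c)((x))$ are therefore their
expansions at infinity. So for a positive integer $N$, the value at $N$ of the
transform of $h$ or of $\varphi(h)$ is the coefficient of $X^{-N}$ in its
expansion in powers of $X^{-1}$. This gives the third property on the positive
integers, and it follows on $\Z_p$ by continuity.

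Let now $b^wh$ be invariant. Choose $\kappa\in\Q$ such that $\kappa/(w-1)!$
represents $\hat h(1)$. By the first property, the function
$$g(N):=\hat h(N)-\kappa N^{w-1}/(w-1)!$$
vanishes on $\Z_p^\times$, and $N\mapsto g(pN)$ is the transform of an invariant
element. The other two properties now give the assertion for $\bar L$.

Apply this to the image of $H$. By (F2) the resulting primitive lifts to a
primitive $G\in v_1^{-1}L/p^\infty$. The difference
$H-\kappa z^{-w}-\varphi(G)$ is a primitive constant. Since $\varphi$ fixes
constants, we can add it to $G$. \hB

\section{Digits and binomial coefficients}\label{digits}

In this Section we collect the arithmetic properties of special numbers. We say
that two non-negative integers $m$ and $N$ are \emph{disjoint} if no carry occurs
when they are added in base $p$. By Kummer's theorem this is equivalent to
\begin{equation}\label{kummer}
\binom{-N-1}{m}=(-1)^m\binom{N+m}{m}\not\equiv0\pmod p\ .
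\end{equation}

\begin{lem}\label{move}
Let $m_0,N_0\ge0$ be such that in every position the sum of their digits is at
most $p-2$. Then for every $D\ge0$ there is an $m\ge0$ with $m_0-D\le m\le m_0$
which is disjoint from $N_0+D$.
\end{lem}

\proof
We may assume $D>0$. Let $P$ be the power of $p$ with $P\le D<pP$. Write
$$m_0=m_1P+m'\ ,\qquad N_0=N_1P+N'\ ,\qquad 0\le m',N'<P\ .$$
Then $m'+N'<P$. Put $\epsilon:=\lfloor(N'+D)/P\rfloor$. We have
$1\le\epsilon\le p$ and
$$D\ \ge\ \epsilon P-N'\ >\ (\epsilon-1)P+m'\ .$$
It therefore suffices to find $m_2\ge0$ with $m_1-(\epsilon-1)\le m_2\le m_1$
which is disjoint from $N_1+\epsilon$. We can then take $m:=m_2P$.

Let $i$ and $j$ be the units digits of $m_1$ and $N_1$. If $j+\epsilon\ge p$, then
adding $\epsilon$ to $N_1$ replaces its units digit by $j+\epsilon-p\le j$ and
raises the next digit by one. In this case $m_2:=m_1$ works. If $j+\epsilon<p$,
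then only the units digit of $N_1$ changes. We obtain $m_2$ from $m_1$ by replacing
$i$ with $\min(i,p-1-j-\epsilon)$. As $i\le p-2-j$, this lowers $m_1$ by at most
$\epsilon-1$. \hB

\begin{lem}\label{arith}
A special number $s$ has the following properties.
\begin{enumerate}
\item $\binom{-rs}{s}\equiv0\pmod p$.
\item For every $l\ge1$ there is an $m\ge0$ with $s-pl\le m\le s$ and
$\binom{-r(s+l)}{m}\not\equiv0\pmod p$.
\item For every $l\ge0$ we have
$\sum_{j=ps-1}^{ps-1+l}(1+\nu(j))\le3l+1$.
\end{enumerate}
\end{lem}

\proof
1. Up to sign the coefficient is $\binom{ps-1}{s}$. The digit of $ps-1$ in
position one is $s_0-1$, which is less than $s_1$. Now apply Lucas' theorem.

2. Put $N_0:=r(s+1)-1=(ps+p-2)-s$. Its digits are
$$p-2-s_0\ ,\quad s_0-s_1\ ,\quad s_1-s_2\ ,\quad\dots\ .$$
Hence Lemma \ref{move} applies with $m_0:=s$ and $D:=r(l-1)$. We have
$N_0+D=r(s+l)-1$ and $D<pl$, so the assertion follows from (\ref{kummer}).

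3. Since $\nu(ps-1)=0$, we must show that $\sum_{j=0}^{l-1}\nu(ps+j)\le2l$. For
$k\ge0$ let $n(k)$ be the number of $j\in[0,l)$ such that $p^{k+1}$ divides
$ps+j$. Clearly $n(0)\le l$.

Let $k\ge1$. The residue of $s$ modulo $p^k$ is positive because $s_0\ne0$, and it
is less than $p^k-p^{k-1}$ because $s_{k-1}\le p-2$. So the first $j$ counted by
$n(k)$ exceeds $p^k$, and the others follow at distances $p^{k+1}$. Thus
$n(k)\le l/p^k$. The sum in question equals $\sum_kn(k)$, which is at most $2l$.
\hB

\section{Weights and poles}\label{weights}

In this Section we compute the leading term of $\varphi(G)$ for a primitive $G$
and prove Proposition \ref{key}.

\begin{ddd}
The \emph{weight} of a term $\lambda v_1^{i_1}v_2^{i_2}\cdots$ with $\lambda\neq0$
is $\nu(\lambda)+\sum_ki_k$. The weight $\wt(\Gamma)$ of an element $\Gamma$ of $A$
or of $A/p^\infty$ is the least weight of its non-zero terms, and
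$\wt(0):=\infty$.
\end{ddd}

The associated graded objects are $Q:=\F_p[q_0,q_1^{\pm1},q_2,\dots]$ and
$Q/q_0^\infty$, where $q_i$ is the class of $v_i$. An element of weight at least
$W$ has a well-defined component of weight $W$ in the associated graded. We give
weight zero to $y$ and to the generators $t_i$ of $BP_*BP$, and we put $t_0:=1$.
The formulas for the Araki generators \cite[A2.2]{Rav} show that, modulo terms of
weight at least two,
\begin{equation}\label{araki}
\eta_R(v_i)\equiv\sum_{j=0}^iv_jt_{i-j}^{p^j}\ ,\qquad
[p](y)\equiv\sum_{j\ge0}v_jy^{p^j}\ .
\end{equation}
In particular $\eta_R$ respects the weight filtration of $A/p^\infty$.

The series $v_1^{-1}[p](y)=(p/v_1)y+y^p+\dots$ has coefficients of non-negative
weight. So has its inverse modulo any power of $p$, which is obtained by expanding
in powers of $p/v_1$. Hence for every $a\in\Z$ the coefficients of $[p](y)^a$ have
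weight at least $a$, and the component of weight $a$ is $(\sum_jq_jy^{p^j})^a$.

We introduce the abbreviations
$$a(d):=rd-w\ ,\qquad e(d):=d+a(d)=pd-w\ ,\qquad d_0:=ps-1\ .$$
By (\ref{w}) we have, for all $l\in\Z$,
\begin{equation}\label{ae}
a(d_0+l)=-r(s-l)\ ,\qquad e(d_0+l)=s-1+pl\ .
\end{equation}

Let $G\in v_1^{-1}L/p^\infty$ be a non-zero primitive of degree $2w$. It is a
finite sum
$$G=\sum_{a(d)\le0}G_d\,y^{a(d)}\ ,$$
where $G_d\in A/p^\infty$ has degree $2rd$. Since a strict isomorphism has the
form $y+\dots$, primitivity implies that
\begin{equation}\label{tri}
\eta_R(G_d)-G_d\ \in\ \sum_{j<d}BP_*BP\cdot G_j\ .
\end{equation}
In particular the first non-zero coefficient of a primitive is primitive. We put
$$W:=\min_d\big(\wt(G_d)+a(d)\big)\ .$$
All coefficients of $\varphi(G)$ have weight at least $W$. Let $\Phi$ denote the
component of weight $W$ of $\varphi(G)$.

\begin{lem}\label{lead}
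There are integers $d$ and $c\ge1$, and a unit $\gamma\in\F_p^\times$, such that
$W=e(d)-c$, $\ p^{c-1}G_d\ne0$, and
\begin{equation}\label{phi}
q_0^{c-1}\Phi\ =\ \frac{\gamma}{q_0}\;q_1^d\,
\big(q_1y^p+q_2y^{p^2}+\dots\big)^{a(d)}
\end{equation}
modulo positive powers of $y$.
\end{lem}

\proof
Let $\bar G_d\in Q/q_0^\infty$ be the component of $G_d$ of weight $W-a(d)$. These
components are not all zero, and
$$\Phi=\sum_d\bar G_d\,\Big(\sum_{j\ge0}q_jy^{p^j}\Big)^{a(d)}\ .$$
For $j<d$ we have $\wt(G_j)\ge W-a(j)>W-a(d)$. Hence by (\ref{tri}) each
$\bar G_d$ is invariant under the graded right unit.

Let $c$ be minimal such that $q_0^c$ annihilates all the $\bar G_d$. Then
$q_0^{c-1}\bar G_d=g_d/q_0$ with $g_d\in\F_p[q_1^{\pm1},q_2,\dots]$. By
(\ref{araki}), $g_d$ is invariant under
$q_i\mapsto\sum_{j=1}^iq_jt_{i-j}^{p^j}$. Setting $q_2=q_3=\dots=0$ in this
identity gives
$$g_d(q_1,q_1t_1^p,q_1t_2^p,\dots)=g_d(q_1,0,0,\dots)\ .$$
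So $g_d$ involves only $q_1$, and by its degree it is a scalar multiple of $q_1^d$.

If $g_d\ne0$, then $p^{c-1}G_d\neq0$, and comparing weights gives $d-c=W-a(d)$.
This says that $W=e(d)-c$. Since $e$ is injective, there is exactly one $d$ with
$g_d\neq0$, and (\ref{phi}) follows. \hB

The next Lemma bounds the denominator $p^c$. It uses the primitivity of $G$
itself, and not only that of its leading term.

\begin{lem}\label{order}
If in Lemma \ref{lead} we have $d=d_0+l$ with $l\ge0$, then $c\le3l+1$.
\end{lem}

\proof
Put $C:=3l+1$ and assume that $c>C$. Then $G':=p^{c-C-1}G$ is primitive, and
$p^CG'_d\ne0$.

Suppose that $G'_j=0$ for all $j<d_0$. Then $G'_{d_0}$ is primitive, so by (F2) it
is annihilated by $p^{1+\nu(d_0)}$. We multiply $G'$ by this number and repeat the
argument with $d_0+1,\dots,d$. By the third part of Lemma \ref{arith} we obtain
$p^CG'_d=0$, a contradiction.

The first non-zero coefficient of $G'$ therefore has an index $j<d_0$. By (F2) it
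is a non-zero multiple of $v_1^j$. So the coefficient of $v_1^j$ in $G_j$ has
valuation at most $-(c-C)$, and $\wt(G_j)\le j-c+C$. Since $j\le d-(l+1)$, we get
$$W\ \le\ e(j)-c+C\ \le\ e(d)-c-p(l+1)+C\ <\ e(d)-c\ =\ W\ .$$
This is again a contradiction. \hB

\proof (of Proposition \ref{key})
The coefficients of $\kappa z^{-w}$ are regular. By Lemma \ref{dec} we may
therefore assume that $H=\varphi(G)$ for a non-zero primitive $G$. Let $W,d,c$ and
$\gamma$ be as in Lemma \ref{lead}. The terms on the right-hand side of
(\ref{phi}) which do not involve $q_3,q_4,\dots$ are
\begin{equation}\label{terms}
\frac{\gamma}{q_0}\,\binom{a(d)}{m}\,q_1^{e(d)-m}\,q_2^m\;y^{p(a(d)+rm)}\ ,
\qquad m\ge0\ .
\end{equation}

We first show that $d\ge d_0$. Assume that $d=d_0-l$ with $l\ge1$, and choose $m$
as in the second part of Lemma \ref{arith}. By (\ref{ae}) the term (\ref{terms}) is
non-zero. Its exponent of $q_1$ is $s-1-pl-m<0$, and its exponent of $y$ is
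$pr(m-s-l)<0$. This contradicts the regularity of $H_a$ for $a<0$.

So $d=d_0+l$ with $l\ge0$. Lemma \ref{order} and (\ref{ae}) give
$$W\ =\ s-1+pl-c\ \ge\ s-2+(p-3)l\ .$$
Since $p\ge5$, we have $W\ge s-2$, and equality forces $d=d_0$ and $c=1$.

Assume now that $H_0$ has a non-zero term with a negative power of $v_1$. Up to a
unit it has the form $v^I/(p^iv_1^j)$, where $i,j\ge1$ and $v^I$ is a product of
$k$ of the generators $v_2,v_3,\dots$. Its degree is $2w$, so
$$k(p+1)\ \le\ s(p+1)+j-1\ .$$
Its weight therefore satisfies
$$k-i-j\ \le\ s+\frac{j-1}{p+1}-i-j\ \le\ s-2\ ,$$
and the value $s-2$ is attained only by $v_2^s/(pv_1)$. On the other hand its
weight is at least $W$.

It follows that $W=s-2$, $d=d_0$ and $c=1$, and that $q_2^s/(q_0q_1)$ occurs in
the constant term of $\Phi$. But by (\ref{terms}) with $m=s$ its coefficient is
$\gamma\binom{-rs}{s}$. This vanishes by the first part of Lemma \ref{arith}.
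Hence $H_0$ is regular. \hB

The proof of Theorem \ref{main} is now complete.

\section{Changes of framing}\label{framings}

In this Section we derive Corollary \ref{geo}. The stable orthogonal group acts on
the sphere spectrum. The difference between this action and the trivial one is a
stable map
$$\tilde J:\Sigma^\infty SO_+\to S^0\ ,$$
which vanishes on the base point and induces $J'$. If $(M,\phi)$ is a closed framed
manifold and $\phi^g$ is the framing obtained from a map $g:M\to SO$, then the
Pontrjagin--Thom construction gives
\begin{equation}\label{reframe}
[M,\phi^g]-[M,\phi]=\tilde J_*[M,\phi,g]\ .
\end{equation}
The following Lemma is a consequence of \cite{BS}. We include the short argument.

\begin{lem}\label{bs}
At an odd prime the image of $J'$ is contained in the image of $\tau$.
\end{lem}

\proof
The composition $SO\to U\to SO$ of complexification and realification is a
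$p$-local equivalence. So we may replace $SO$ by $U$, and by compactness by $U(V)$
for a finite-dimensional hermitian space $V$.

Let the circle $T$ act on $V$ by scalars. The action map and the projection
$U(V)_+\wedge S^V\to S^V$ are $T$-equivariant and agree on $U(V)_+\wedge S^0$.
Their stable difference therefore factors equivariantly over
$U(V)_+\wedge S^V/S^0$, and $S^V/S^0\simeq\Sigma S(V)_+$. Hence the restriction of
$\tilde J$ to $U(V)$ factors over the spectrum of equivariant stable maps
$$F(\Sigma S(V)_+,S^V)^T\ \simeq\ (\Sigma^\infty S(V)_+)^T\ \simeq\
\Sigma^{\infty+1}P(V)_+\ .$$
Here the first equivalence is Atiyah duality and the second is the Adams
isomorphism. The forgetful map from this spectrum to $S^0$ is the transfer of the
circle bundle $S(V)\to P(V)$. \hB

\proof (of Corollary \ref{geo})
The first assertion follows from Lemma \ref{bs}, Theorem \ref{main} and
$f(\beta_s)\ne0$.

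Two stable framings which induce the same orientation differ by a map to $SO$. By
(\ref{reframe}) and the first assertion they have the same $f$-invariant, which we
may now write as $f(M)$. If $M$ bounds a parallelizable manifold, then one of its
framings bounds, and $f(M)=0$. This proves the second assertion.

The element $\beta_s$ has odd order, so its Kervaire invariant vanishes. By
\cite{KM} it is represented by a framed homotopy sphere $\Sigma$. Since $n_s$ is
even, the group of homotopy spheres injects into the cokernel of $J$, and the image
of $J$ has no odd torsion. So $\Sigma$ has order $p$. For stably parallelizable $M$
we have
$$f(M\#\Sigma)=f(M)+f(\beta_s)\neq f(M)\ ,$$
and the third assertion follows from the second. \hB

\end{document}
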